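\documentclass[12pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}

\title{Integral trees of polynomial size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-0.8cm}

\begin{abstract}
We prove that every tree on $n$ vertices is a subtree of an integral tree on $n^{O(1)}$ vertices. It is enough to attach to each vertex a rooted tree of polynomial size and height $O(\log\log n)$. It follows from the construction that the least order of an integral tree of diameter $d$ is polynomial in $d$, whereas the known families of unbounded diameter have $d^{\Omega(d)}$ vertices. We also show that the number of integral trees on at most $n$ vertices is exponential in $n$.

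The method is to exchange the branches at a vertex for much smaller ones without changing the ratio of characteristic polynomials at that vertex. The obstacle lies in the denominators of the residues of this ratio. We control them by choosing eigenvalues that are almost equidistributed modulo all powers of all but finitely many primes, and we cancel what remains with a randomized recursion.
\end{abstract}

\section{Introduction}\label{sec:intro}

Given a tree $H$ and a rooted tree $G_v$ for each vertex $v$ of $H$, their rooted product \cite{GM} is the tree in which every $v$ is identified with the root of $G_v$. In the language of Coutinho, Juliano and Spier \cite{CJS}, the trees $G_v$ are \emph{decorations} of $H$. A graph is \emph{integral} if all eigenvalues of its adjacency matrix are integers. This paper is about how much decoration a tree needs in order to become integral.

We write $\phi^G$ for the characteristic polynomial of $G$, in the variable $x$. For a rooted tree $B$ with root $r$, we set
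\[
 \alpha^B=\frac{\phi^B}{\phi^{B\setminus r}}.
\]
The \emph{branches} of $B$ are the components of $B\setminus r$, rooted at the neighbours of $r$. The \emph{height} of $B$ is the largest distance from $r$ to a vertex. Here is the main theorem.

\begin{theorem}\label{thm:main}
There is an absolute constant $\gamma$ with the following property. Let $n\ge3$, and let $H$ be a tree on at most $n$ vertices. Then there are rooted trees $G_v$, $v\in V(H)$, each with at most $n^{\gamma}$ vertices and height at most $\gamma\log\log n$, whose rooted product with $H$ is integral.
\end{theorem}

The search for integral graphs began with Harary and Schwenk \cite{HS}, and integral trees have proved hard to find: only $28$ of them have at most $50$ vertices \cite{Brouwer}. For some thirty years after the work of Watanabe and Schwenk \cite{WS}, it was not known whether their diameter is bounded. Csikv\'ari \cite{Csikvari} answered this by constructing integral trees of every even diameter. His tree of diameter $2j$ has at least $1\cdot3\cdots(2j-1)$ vertices, because each level is made of many copies of the previous one. Ghorbani, Mohammadian and Tayfeh-Rezaie \cite{GMT} obtained every odd diameter by joining trees of this kind. Every tree is a subtree of one of Csikv\'ari's trees, but already for a path on $n$ vertices this costs $n^{\Omega(n)}$ vertices. As far as we know, no subexponential bound was available even for paths. Our first application replaces factorial growth by polynomial growth.

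\begin{theorem}\label{thm:diameter}
There is an absolute constant $\gamma$ such that, for every $d\ge2$, the least order of an integral tree of diameter $d$ lies between $d^3/24$ and $d^{\gamma}$.
\end{theorem}

The lower bound is a simple trace estimate, of the kind Coutinho \cite{Coutinho} used for periodic vertices in quantum walks. The content of the theorem is the upper bound.

Recent work has gone in the opposite direction, identifying local structures that integral trees cannot contain. It is shown in \cite{CJS} that no integral graph contains a subdivided bridge with six inner vertices. Juliano \cite{Juliano} lowered six to five for trees, and Braga, Moraes and Santos \cite{BMS} excluded pendant paths with three edges. The authors of \cite{CJS} ask for further subtrees which, placed between two vertices, force a non-integer eigenvalue. Our results determine, up to the exponent, how sparse a long subtree must be for its size alone to have this effect. A subtree of diameter $d$ with $o(d^3)$ vertices always has it (Proposition~\ref{prop:between}), while some subtrees of diameter at least $d$ with $d^{O(1)}$ vertices do not.

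It is also observed in \cite{CJS} that almost all trees are not integral. The exchange of branches behind Theorem~\ref{thm:main} shows that integral trees are nevertheless plentiful.

\begin{theorem}\label{thm:count}
The number of non-isomorphic integral trees on at most $n$ vertices is $2^{\Theta(n)}$.
\end{theorem}

Our starting point is Csikv\'ari's construction, handled with ratios of characteristic polynomials as in \cite{GMT,CJS}. The function $\alpha^B$ depends on the branches $B_i$ only through $\sum_i1/\alpha^{B_i}$. So we may keep the few deep branches that we want and exchange the others for any integral branches with the same sum, much as Schwenk \cite{Schwenk73} exchanged cospectral limbs. Stars account for any sum whose residues, viewed in the variable $x^2$, are nonnegative integers. The work lies in producing the fractional parts of the residues with small trees.

Section~\ref{sec:prelim} sets up the rational functions and recalls Csikv\'ari's trees. Section~\ref{sec:denominators} studies the denominators of the residues, and Section~\ref{sec:branches} builds the small branches that cancel them. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, Theorem~\ref{thm:diameter} in Section~\ref{sec:diameter}, and Theorem~\ref{thm:count} in Section~\ref{sec:count}. We make no attempt to optimize $\gamma$, which is very large.

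\section{Rational functions and integral trees}\label{sec:prelim}

If $B$ has branches $B_1,\dots,B_c$, the usual expansion of $\phi^B$ at the root \cite{Schwenk74} gives
\begin{equation}\label{eq:recurrence}
 \alpha^B=x-\sum_{i=1}^c\frac1{\alpha^{B_i}},
 \qquad
 \phi^B=\alpha^B\prod_{i=1}^c\phi^{B_i}.
\end{equation}
In particular, $\alpha^B$ is an odd function. Fix a positive integer $L$, the \emph{scale}. The \emph{profile} of $B$ is the rational function $h^B$, in a new variable $y$, defined by
\[
 h^B(x^2)=\frac{L}{x\,\alpha^B(Lx)}.
\]
For an integer $a\ge0$, the star with $L^2a^2$ leaves, rooted at its centre, is integral and has profile $1/(y-a^2)$. For $a=0$ this star is a single vertex.

For a finite set $S$ of nonnegative integers, let $P_S(y)=\prod_{a\in S}(y-a^2)$. Two sets of integers $S=\{a_0,\dots,a_{s-1}\}$ and $S'=\{b_1,\dots,b_{s-1}\}$ form an \emph{interlacing pair} if
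\[
 0\le a_0<b_1<a_1<\dots<b_{s-1}<a_{s-1}.
\]
To such a pair we associate
\[
 h_{S,S'}=\frac{P_{S'}}{P_S},
 \qquad
 f_{S,S'}=1-\frac{P_S}{yP_{S'}},
 \qquad
 S^*=\begin{cases}S'\cup\{0\}&\text{if }a_0>0,\\ S'&\text{if }a_0=0.\end{cases}
\]
Both functions vanish at infinity and have simple poles. The poles of $h_{S,S'}$ are the squares of the elements of $S$, and those of $f_{S,S'}$ are the squares of the elements of $S^*$.

\begin{lemma}\label{lem:residues}
The residues of $h_{S,S'}$ are positive and add up to $1$. The residues of $f_{S,S'}$ are each at least $1$ and add up to at most $a_{s-1}^2$.
\end{lemma}
\begin{proof}
The residues of $h_{S,S'}$ are positive by interlacing. Expanding at infinity, the two sums are $1$ and $\sum a_i^2-\sum b_i^2\le a_{s-1}^2$. The residue of $f_{S,S'}$ at $b_i^2$ is
\[
 \frac{(b_i^2-a_{i-1}^2)(a_i^2-b_i^2)}{b_i^2}
 \prod_{j<i}\frac{b_i^2-a_{j-1}^2}{b_i^2-b_j^2}
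 \prod_{j>i}\frac{a_j^2-b_i^2}{b_j^2-b_i^2},
\]
in which every fraction is at least $1$. If $a_0>0$, the residue at $0$ is $a_0^2\prod_{i\ge1}a_i^2/b_i^2\ge1$.
\end{proof}

All the integral trees in this paper are assembled with the next lemma.

\begin{lemma}\label{lem:assemble}
If the branches of $B$ are integral and their profiles add up to $L^2f_{S,S'}$, then $B$ is integral and has profile $h_{S,S'}$.
\end{lemma}
\begin{proof}
By \eqref{eq:recurrence},
\[
 \alpha^B(Lx)=Lx-\frac xL\sum_ih^{B_i}(x^2)=\frac Lx\,\frac{P_S(x^2)}{P_{S'}(x^2)}.
\]
This gives the profile, and shows that the zeros of $\alpha^B$ are the integers $\pm La$ with $a\in S$. Every eigenvalue of $B$ is a zero of $\alpha^B$ or an eigenvalue of a branch.
\end{proof}

We now describe Csikv\'ari's trees, in the recursive form of \cite{GMT}. Take integers $0=t_0<t_1<t_2<\cdots$. Let $S_j=\{t_j,t_{j-2},t_{j-4},\dots\}$, with $S_{-1}=\emptyset$, and let $h_j$ and $f_j$ be the functions associated to the interlacing pair $(S_j,S_{j-1}\setminus\{0\})$. Note that $S_j^*=S_{j-1}$. For $j\ge1$ we have $y(y-t_j^2)h_jh_{j-1}=1$, and so
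\begin{equation}\label{eq:fj}
 f_j=1-(y-t_j^2)h_{j-1}.
\end{equation}
For $j\ge2$ the same identity gives $f_{j-2}=1-(y-t_{j-1}^2)h_{j-1}$, whence
\begin{equation}\label{eq:csikvari}
 f_j=f_{j-2}+(t_j^2-t_{j-1}^2)h_{j-1}.
\end{equation}
Let $C_0$ be a single vertex and $C_1$ the star with $L^2t_1^2$ leaves. For $j\ge2$, obtain $C_j$ from $C_{j-2}$ by adding $L^2(t_j^2-t_{j-1}^2)$ copies of $C_{j-1}$ as new branches.

\begin{lemma}[Csikv\'ari \cite{Csikvari}]\label{lem:csikvari}
The tree $C_j$ is integral, with profile $h_j$ and height $j$. It has at most $(2L^2t_j^2)^j$ vertices if $j\ge1$.
\end{lemma}
\begin{proof}
By induction and \eqref{eq:csikvari}, the branches of $C_j$ are integral and their profiles add up to $L^2f_j$, so Lemma~\ref{lem:assemble} applies. The height is clear, and no vertex has more than $L^2t_j^2$ children.
\end{proof}

Every interlacing pair with $|S|=s$ is of the form $(S_j,S_{j-1}\setminus\{0\})$ for a suitable sequence and some $j\le2s-1$. Thus every $h_{S,S'}$ is the profile of an integral tree, and this tree is of polynomial size when $s$ is bounded.

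\section{Denominators}\label{sec:denominators}

Call a prime \emph{small} if it is at most $2^{20}$, and \emph{large} otherwise. We write $v_p$ for the $p$-adic valuation. In this section and the next we fix positive integers $k$, $N$ and $L$, where $N$ exceeds a sufficiently large absolute constant and $L\ge N^3$. We put
\[
 M=\prod_{\ell\text{ small}}\ell^k.
\]
All sets $S$ and $Z$ are subsets of $\{0,1,\dots,N\}$.

Small primes will be kept out of the denominators altogether. We say that $S$ is \emph{separated} if, for every small prime $\ell$, the squares of distinct elements of $S\cup\{0\}$ are incongruent modulo $\ell^k$. An interlacing pair $(S,S')$ is \emph{matched} if there is an injection $b\mapsto\bar b$ from $S'$ to $S\setminus\{0\}$ with $b\equiv\bar b\pmod M$.

\begin{lemma}\label{lem:small}
If $S$ is separated and $(S,S')$ is matched, then $S^*$ is separated, and no small prime divides the denominator of a residue of $h_{S,S'}$ or $f_{S,S'}$.
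\end{lemma}
\begin{proof}
The first claim is immediate. Let $a$ be the element of $S$ outside the image of the injection, and let $\ell$ be small. Then
\[
 h_{S,S'}=\frac1{y-a^2}\prod_{b\in S'}\frac{y-b^2}{y-\bar b^2},
 \qquad
 f_{S,S'}=1-\frac{y-a^2}{y}\prod_{b\in S'}\frac{y-\bar b^2}{y-b^2}.
\]
If $c\in S\cup S'\cup\{0\}$ is neither $b$ nor $\bar b$, then $v_\ell(c^2-\bar b^2)<k\le v_\ell(b^2-\bar b^2)$. So the factor indexed by $b$ is an $\ell$-adic unit at $y=c^2$. Up to $\ell$-adic units, the residues of $h_{S,S'}$ are therefore $1$ and $(\bar b^2-b^2)/(\bar b^2-a^2)$. Those of $f_{S,S'}$ are $(b^2-a^2)(b^2-\bar b^2)/b^2$ and, if $0$ is a pole, $a^2$. All of these are $\ell$-integral, because $v_\ell(\bar b^2-a^2)<k$ and $v_\ell(b^2)<k$.
\end{proof}

For the large primes we measure a rational function by how many poles at a time are needed to build it. Let $R$ be the ring of rationals whose denominators have only small prime factors. For $s\ge1$, let
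\[
 \cM_s(Z)=\sum_{S\subseteq Z,\ |S|\le s}P_S^{-1}R[y],
 \qquad
 \cM(Z)=P_Z^{-1}R[y].
\]
These form an increasing chain of groups that ends in $\cM(Z)$. Write
\[
 D_Z(a)=\prod_{a'\in Z\setminus\{a\}}(a^2-a'^2).
\]
The residue at $a^2$ of an element of $\cM(Z)$ lies in $D_Z(a)^{-1}R$, and the element belongs to $\cM_1(Z)$ exactly when all its residues lie in $R$. Hence
\begin{equation}\label{eq:order}
 |\cM(Z)/\cM_1(Z)|\le N^{2|Z|^2}.
\end{equation}

For $|S|\ge2$, let $g(S)$ be the largest integer without small prime factors that divides all differences $a^2-a'^2$ with $a,a'\in S$. Thus $g(S)\le N^2$. Suppose that $S\subseteq Z$, $|S|=s\ge2$ and $a\in S$. We have $(y-a^2)/P_S=1/P_{S\setminus\{a\}}\in\cM_{s-1}(Z)$. Consequently, for every $P\in R[y]$,
\begin{equation}\label{eq:cyclic}
 \frac{P(y)}{P_S}\equiv\frac{P(a^2)}{P_S}
 \quad\text{and}\quad
 \frac{g(S)}{P_S}\equiv0
 \pmod{\cM_{s-1}(Z)}.
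\end{equation}
The second congruence follows by comparing the first, for $P=y$, at different elements $a$. So the image of $P_S^{-1}R[y]$ in $\cM_s(Z)/\cM_{s-1}(Z)$ is a quotient of $R/g(S)R=\Z/g(S)\Z$, generated by $1/P_S$.

Our next lemma says that small exponents in the denominators imply that few poles at a time are needed. The extremal choice in its proof is in the spirit of Bhargava's $p$-orderings \cite{Bhargava}.

\begin{lemma}\label{lem:valuation}
Let $E$ be a nonnegative integer and $F\in\cM(Z)$. If $v_p(w)\ge-E$ for every residue $w$ of $F$ and every large prime $p$, then $F\in\cM_{E+1}(Z)$.
\end{lemma}
\begin{proof}
The quotient $\cM(Z)/\cM_{E+1}(Z)$ is a finite $R$-module. It is therefore enough to fix a large prime $p$ and prove the statement with $R$ replaced by the ring $\Z_{(p)}$ of $p$-integral rationals. We use induction on $|Z|$, the case $|Z|\le E+1$ being trivial.

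Choose $S\subseteq Z$ with $|S|=E+1$ and $a\in S$ so that $V=v_p(D_S(a))$ is as large as possible. Let $w$ be the residue of $F$ at $a^2$. We claim that $v_p(w)\ge-V$. This holds by hypothesis if $V\ge E$. If $V<E$, then one of the $E$ factors of $D_S(a)$ is prime to $p$. By maximality, no element of $Z\setminus S$ has square congruent to $a^2$ modulo $p$. So $V=v_p(D_Z(a))$, and the claim holds again.

Thus $c=wD_S(a)$ lies in $\Z_{(p)}$. The function $c/P_S$ has residue $w$ at $a^2$. By the maximality of $V$, all its residues have valuation at least $v_p(w)\ge-E$. Hence $F-c/P_S$ satisfies the hypothesis with $Z\setminus\{a\}$ in place of $Z$.
\end{proof}

We can now write a rational function as a sum of profiles, few of which are profiles of trees other than stars.

\begin{lemma}\label{lem:decompose}
Let $Z$ be separated, and let $F\in\cM_s(Z)$ vanish at infinity. Assume that for each $a\in Z$ the residue of $F$ at $a^2$ is at least $N^5$ and has no small prime in its denominator. For every $S\subseteq Z$ with $2\le|S|\le s$ and every prime $p\mid g(S)$, suppose we are given a matched pair $(S,S')$ with $p\nmid P_{S'}(a^2)$ for $a\in S$, and write $h_{S,p}=h_{S,S'}$. Then
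\[
 F=\sum_{i=1}^u n_i\,h_{W_i,p_i}+\sum_{a\in Z}\frac{m_a}{y-a^2},
\]
where the $h_{W_i,p_i}$ are among the given functions, $u\le2|Z|^2\log_2N$, and $n_i$ and $m_a$ are nonnegative integers with $n_i<g(W_i)$.
\end{lemma}
\begin{proof}
For fixed $S$ and $a\in S$, the numbers $P_{S'}(a^2)$ belonging to the various primes $p\mid g(S)$ generate the additive group $\Z/g(S)\Z$. By \eqref{eq:cyclic} and induction on $s'\le s$, the functions $h_{S,p}$ with $|S|\le s'$ generate $\cM_{s'}(Z)/\cM_1(Z)$.

List all the $h_{S,p}$ in nondecreasing order of $|S|$, and consider the subgroups of $\cM_s(Z)/\cM_1(Z)$ generated by the initial segments of the list. By \eqref{eq:cyclic}, the function $g(S)h_{S,p}$ lies in the subgroup generated by the functions before $h_{S,p}$. So adding $h_{S,p}$ enlarges the subgroup by an index of at most $g(S)$. By \eqref{eq:order}, the index exceeds $1$ at most $2|Z|^2\log_2N$ times. Descending through this chain of subgroups, we find $F\equiv\sum_in_ih_{W_i,p_i}$ modulo $\cM_1(Z)$, with $u$ and $n_i$ as stated.

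The residues $m_a$ of the difference lie in $R$. By Lemma~\ref{lem:small} they have no small primes in their denominators, so they are integers. By Lemma~\ref{lem:residues},
\[
 m_a\ge N^5-\sum_in_i\ge N^5-2(N+1)^2N^2\log_2N\ge0.
\]
The difference vanishes at infinity, so it equals $\sum_am_a/(y-a^2)$.
\end{proof}

\section{Small branches}\label{sec:branches}

Lemma~\ref{lem:decompose} leaves us free to choose the zeros $S'$ of each profile. A random choice will make the problem at the next level half as large. We call $S$ \emph{admissible} if it is separated and any two of its elements differ by at least $|S|^2MN^{9/10}$.

\begin{lemma}\label{lem:random}
Let $S=\{a_0<\dots<a_{s-1}\}$ be admissible, with $s\ge2$, and let $p$ be a large prime. There is a matched pair $(S,S')$ with $p\nmid P_{S'}(a_0^2)$ such that, if $s\ge17$, the following hold for all $W\subseteq S^*$.
\begin{enumerate}[(i)]
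 \item If $|W|\le s/2$, then $W$ is admissible.
 \item If $|W|>s/2$, then $g(W)=1$.
 \item If $|W|\ge17$, then $g(W)\le s^6$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $1\le i\le s-1$, consider the integers $b\equiv a_i\pmod M$ in the middle third of $[a_{i-1},a_i]$. They form an arithmetic progression with at least $N^{9/10}$ terms. If $e$ is prime to $M$, a residue class modulo $e$ contains a proportion of at most $1/e+N^{-9/10}$ of them. Discard the terms with $b\equiv\pm a_0\pmod p$, which are at most half. Choose $b_i$ uniformly from the remaining terms, independently for each $i$.

For every outcome, the pair $(S,S')$ is matched and $p\nmid P_{S'}(a_0^2)$. The set $S^*$ is separated by Lemma~\ref{lem:small}, and its elements differ by at least $s^2MN^{9/10}/3$. This gives (i).

Let $q$ be prime to $M$, with $1<q\le N^2$, and let $c$ be an integer. If $q\mid b_i^2-c^2$, then some divisor $e\ge\sqrt q$ of $q$ divides $b_i-c$ or $b_i+c$. For each $e$ and each sign, this has probability at most $2(q^{-1/2}+N^{-9/10})\le4q^{-9/20}$. All prime factors of $q$ exceed $2^{20}$, so $q$ has at most $q^{1/20}$ divisors, and $8\le q^{3/20}$. Therefore
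\[
 \Pr\big[\,b_i^2\equiv c^2\ (\mathrm{mod}\ q)\,\big]\le8q^{1/20}q^{-9/20}\le q^{-1/4}.
\]
Fix a set $W$ of $w$ elements of $S^*$, specified by their positions. Condition on one of them, taking it to be $0$ if $0\in W$. By independence, $\Pr[q\mid g(W)]\le q^{-(w-1)/4}$.

Since $g$ can only decrease when a set grows, it suffices to check (ii) for $w=\lfloor s/2\rfloor+1$ and (iii) for $w=17$. As $|S^*|\le s$ and $s\ge17$, the probability that (ii) fails is at most
\[
 2^s\sum_{q>2^{20}}q^{-(s-1)/8}\le2^{\,s+20-5(s-1)/2}\le\frac18.
\]
The probability that (iii) fails is at most $s^{17}\sum_{q>s^6}q^{-4}\le1/s$. So some outcome satisfies both.
\end{proof}

For real $s\ge1$, define the increasing function
\[
 \beta(s)=K\,(3s^8\log_2N)^{\log_2s},
 \qquad\text{where }K=(2L^2N^2)^{32}.
\]
The important point is that the exponent of $LN$ does not depend on $s$.

\begin{lemma}\label{lem:branch}
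Let $S$, $s$ and $p$ be as in Lemma~\ref{lem:random}, and let $S'$ be the set it provides. Then $h_{S,S'}$ is the profile of an integral rooted tree with at most $\beta(s)$ vertices and height at most $32+\log_2s$.
\end{lemma}
\begin{proof}
We use induction on $s$. For $s\le16$ we take the tree of Lemma~\ref{lem:csikvari}. It has height at most $31$ and at most $(2L^2N^2)^{31}$ vertices.

Let $s\ge17$, and put $Z=S^*$ and $F=L^2f_{S,S'}\in\cM(Z)$. By (ii) and \eqref{eq:cyclic}, we have $\cM(Z)=\cM_{\lfloor s/2\rfloor}(Z)$. The residues of $F$ are at least $L^2\ge N^5$ by Lemma~\ref{lem:residues}, and have no small primes in their denominators by Lemma~\ref{lem:small}. By (i), every $W\subseteq Z$ with $2\le|W|\le s/2$ is admissible. For each prime $p'\mid g(W)$, Lemma~\ref{lem:random} therefore gives a function $h_{W,p'}$ as required in Lemma~\ref{lem:decompose}. (The squares of the elements of $W$ are all congruent modulo $p'$, so it is enough to test the smallest.) By induction, $h_{W,p'}$ is the profile of an integral tree.

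Apply Lemma~\ref{lem:decompose}. Let $B$ be the rooted tree whose branches are $n_i$ copies of the tree with profile $h_{W_i,p_i}$, for each $i$, and $m_a$ stars with $L^2a^2$ leaves, for each $a\in Z$. By Lemma~\ref{lem:assemble}, $B$ is integral and has profile $h_{S,S'}$. Its height is at most $1+32+\log_2(s/2)=32+\log_2s$.

The residues of each profile add up to $1$, so $B$ has at most $L^2N^2$ branches by Lemma~\ref{lem:residues}. The stars, and the branches with $|W_i|\le16$, have at most $(2L^2N^2)^{31}$ vertices each. Together with the root they contribute at most $K$ vertices. If $|W_i|\ge17$, then $n_i<s^6$ by (iii), so there are at most $2s^8\log_2N$ other branches. The order of $B$ is thus at most
\[
 K+2s^8\log_2N\cdot\beta(s/2)\le3s^8\log_2N\cdot\beta(s/2)\le\beta(s).\qedhere
\]
\end{proof}

\section{Decorating a tree}\label{sec:main}

If $L$ and $N$ are polynomial in $n$, then so is $\beta(s)$ as long as $s$ is at most a fixed power of $\log n$. In view of Lemma~\ref{lem:valuation}, we need a sequence $t_j$ for which the denominators of the residues of $h_j$ have polylogarithmic exponents. An arithmetic progression is well distributed modulo every prime except those dividing its difference. We use a union of a few progressions with nested differences, as in a Toeplitz sequence \cite{JK}, in which the sparser progressions repair the imbalance left by the denser ones.

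\begin{lemma}\label{lem:sequence}
Let $n$ be sufficiently large. Put $\kappa=\lceil10\log_2n\rceil$ and $k=2\kappa$, so that $M=n^{O(1)}$. There are integers $\theta_1<\dots<\theta_n\le n^{O(1)}$ with the following properties.
\begin{enumerate}[(a)]
 \item $\theta_1>M$, and $\theta_{i+1}-\theta_i>M$ for all $i$.
 \item The set $\{\theta_1,\dots,\theta_n\}$ is separated.
 \item For every $u\le n$ and every power $p^e$ of a large prime, the numbers of elements of $\{\theta_1,\dots,\theta_u\}$ in any two residue classes modulo $p^e$ differ by at most $\log^4n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $q_1<q_2<\cdots$ be the large primes, and $\mu_j=q_1\cdots q_j$. Let $j_0$ be least with $\mu_{j_0}\ge Mn^{10}$, and let $J$ be least with $\mu_J\ge n\mu_{j_0}$. Put $Q=q_J$ and $A=2Q^2$. By Chebyshev's estimates,
\[
 Q=O(\log n),\qquad J=O(\log n/\log\log n),\qquad \mu_J=n^{O(1)}.
\]
For each $j$ with $j_0\le j\le J$ we will choose $A$ \emph{offsets of stage $j$} in $\{1,\dots,\mu_j\}$. An offset $c$ of stage $j$ defines the progression $c,c+\mu_j,c+2\mu_j,\dots$, stopped at $\mu_J$. There are at most $AJ$ progressions. Their total number of terms is at least $\mu_J/\mu_{j_0}\ge n$ and at most $AJnQ\le n^2$. We will let $\theta_1,\dots,\theta_n$ be the $n$ smallest terms.

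\smallskip
\emph{Choosing the offsets.} Fix $i\le J$, and write $q=q_i$ and $j_1=\max\{i,j_0\}$. Set $U_{j_1-1}=0$ and $U_j=q_jU_{j-1}+A$ for $j_1\le j\le J$. For each $j$, choose integers $w_{j,r}$, $r\in\Z/q\Z$, that add up to $U_j$ and are each equal to $\lfloor U_j/q\rfloor$ or $\lceil U_j/q\rceil$. For $j\ge j_1$, let
\[
 n_{j,r}=w_{j,r}-q_jw_{j-1,r}.
\]
Then $\sum_rn_{j,r}=A$ and $|n_{j,r}-A/q|\le1+Q\le A/q$, so $0\le n_{j,r}\le2A/q$. Also, by telescoping,
\begin{equation}\label{eq:balance}
 \sum_{j=j_1}^J\frac{n_{j,r}}{\mu_j}=\frac{w_{J,r}}{\mu_J}.
\end{equation}
Assign residues modulo $q$ to the offsets of stage $j$ uniformly at random, subject to each class $r$ being used exactly $n_{j,r}$ times. Do this independently for all $i$ and all $j\ge\max\{i,j_0\}$. By the Chinese remainder theorem, this determines the offsets.

\smallskip
\emph{Properties (a) and (b).} Modulo $q$, an offset takes a given value with probability at most $2/q$. Two distinct offsets take a given pair of values with probability at most $(2A/q)^2/(A(A-1))\le8/q^2$. Hence any event determined by one or two offsets is at most $8^J\le n$ times as likely as it would be for independent uniform offsets.

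Let $\theta$ and $\theta'$ be terms, specified by their progressions and their positions in them, and let $\ell$ be a small prime. Consider the events
\[
 \theta\le M,\qquad \ell^\kappa\mid\theta+\theta',\qquad
 |\theta-\theta'|\le M,\qquad \ell^\kappa\mid\theta-\theta',
\]
where the same term may be taken twice in the second event but not in the last two. The last two events are impossible within one progression, since there $|\theta-\theta'|=u\mu_j$ with $0<u\le n^2$ and $\ell\nmid\mu_j$. In all other cases, for independent uniform offsets, each event has probability $O(M/\mu_{j_0}+2^{-\kappa})=O(n^{-10})$. There are $O(n^4)$ events, so for our offsets the probability that any occurs is $O(n^{-5})$.

Fix an outcome in which none occurs. Then the terms are distinct and (a) holds. Moreover $v_\ell(\theta^2-\theta'^2)<2\kappa$ for distinct terms, and $v_\ell(\theta^2)<2\kappa$. This is (b).

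\smallskip
\emph{Property (c).} We count the terms up to $X=\theta_u\le\mu_J$ that lie in a class $r$ modulo $p^e$. Up to an error of at most $1$, a progression of stage $j$ contributes
\begin{itemize}
 \item $X/(\mu_jp^e)$, if $p\nmid\mu_j$;
 \item $X/(\mu_jp^{e-1})$, if $p\mid\mu_j$ and its offset is congruent to $r$ modulo $p$;
 \item nothing, otherwise.
\end{itemize}
Here we used that $\mu_j$ is squarefree. The contributions of the first kind do not depend on $r$. Those of the second kind occur only when $p=q_i$ for some $i\le J$. By \eqref{eq:balance} they add up to $Xw_{J,r}/(\mu_Jp^{e-1})$, which varies by at most $1$ with $r$. So two counts differ by at most $2AJ+1\le\log^4n$.
\end{proof}

We now fix all parameters, for this section and the next. Let $n$ be sufficiently large, and take $k$, $M$ and $\theta_1,\dots,\theta_n$ from Lemma~\ref{lem:sequence}. Put
\[
 \Delta=\big(1+(n+1)^2M\theta_n\big)^{10},\qquad N=\Delta\theta_n,
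\]
\[
 t_{2i-1}=\Delta(\theta_i-M),\qquad t_{2i}=\Delta\theta_i\quad(1\le i\le n),
 \qquad L=t_2N^3.
\]
All these numbers are $n^{O(1)}$, and $0=t_0<t_1<\dots<t_{2n}=N$ by (a). The sets $S_j$ and the functions $h_j$ and $f_j$ of Section~\ref{sec:prelim} now refer to this sequence.

Since $\Delta\equiv1\pmod M$, we have $t_{2i-1}\equiv t_{2i}\equiv\theta_i\pmod M$. Hence $S_j$ is separated, and the pair $(S_j,S_{j-1}\setminus\{0\})$ is matched by pairing $t_{2i-1}$ with $t_{2i}$. The elements of $S_j$ differ by at least $\Delta\ge(n+1)^2MN^{9/10}$, and $|S_j|\le n+1$. So every subset of $S_j$ is admissible.

\begin{lemma}\label{lem:exponent}
There is an integer $E=O(\log^5n)$ such that $v_p(w)\ge-E$ for every $j\le n$, every residue $w$ of $h_j$, and every large prime $p$.
\end{lemma}
\begin{proof}
The residues of $h_j$ do not change when all the $t_i$ are divided by $\Delta$. After this division, write $(S,S')$ for the pair defining $h_j$. With $u=\lfloor j/2\rfloor$, the set $S'$ is a translate of $\{\theta_1,\dots,\theta_u\}$, and $S$ is another translate together with one more element. By (c), every class modulo $p^e$ contains at most $\log^4n+1$ more elements of $S$ than of $S'$.

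The residue at $c^2$, for $c\in S$, is
\[
 w=\frac{\prod_{b\in S'}(c-b)(c+b)}{\prod_{a\in S\setminus\{c\}}(c-a)(c+a)}.
\]
All factors are nonzero integers of absolute value at most $2\theta_n$. To compute $v_p(w)$ we count, for each $e\le\log_2(2\theta_n)$, the factors divisible by $p^e$. These correspond to the elements of $S'$ and $S\setminus\{c\}$ in the classes $c$ and $-c$ modulo $p^e$. Hence $v_p(w)\ge-2(\log^4n+1)\log_2(2\theta_n)$.
\end{proof}

The next lemma adds one vertex of the tree to be decorated. Its cost is added to the size of the given branches instead of multiplying it.

\begin{lemma}\label{lem:step}
Let $1\le j\le n$ and $0\le c\le n$, and let $B_1,\dots,B_c$ be integral rooted trees with profile $h_{j-1}$. There is an integral rooted tree with profile $h_j$ whose branches are $B_1,\dots,B_c$ and some further trees. The further trees have $n^{O(1)}$ vertices in total, and height at most $32+\log_2\min\{j,E+1\}$.
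\end{lemma}
\begin{proof}
Let $Z=S_{j-1}$. By \eqref{eq:fj},
\[
 F:=L^2f_j-c\,h_{j-1}=L^2-\big(L^2(y-t_j^2)+c\big)h_{j-1}.
\]
So $F\in\cM(Z)$, and each residue of $F$ is an integer multiple of a residue of $h_{j-1}$. By Lemma~\ref{lem:small}, no small prime occurs in the denominators. By Lemmas~\ref{lem:exponent} and~\ref{lem:valuation}, and since $|Z|\le j$, we have $F\in\cM_s(Z)$ for $s=\min\{j,E+1\}$. By Lemma~\ref{lem:residues}, the residues of $F$ are at least $L^2-n\ge N^5$.

All subsets of $Z$ are admissible. Hence Lemma~\ref{lem:random} supplies the functions needed in Lemma~\ref{lem:decompose}, and Lemma~\ref{lem:branch} realizes them as profiles. It follows that $F$ is the sum of the profiles of at most $L^2N^2$ integral trees, each with at most $\beta(s)$ vertices and height at most $32+\log_2s$. Take these as the further branches, and apply Lemma~\ref{lem:assemble}. Finally,
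\[
 \beta(s)\le\beta(E+1)=K\exp\big(O((\log\log n)^2)\big)=n^{O(1)}.\qedhere
\]
\end{proof}

We repeat the statement of Theorem~\ref{thm:main} before proving it.

\begin{theorem*}
There is an absolute constant $\gamma$ with the following property. Let $n\ge3$, and let $H$ be a tree on at most $n$ vertices. Then there are rooted trees $G_v$, $v\in V(H)$, each with at most $n^{\gamma}$ vertices and height at most $\gamma\log\log n$, whose rooted product with $H$ is integral.
\end{theorem*}
\begin{proof}
After enlarging $\gamma$, we may assume that $n$ is sufficiently large. Root $H$ anywhere, and give a vertex $v$ at depth $\delta$ the index $j(v)=n-\delta$, which lies between $1$ and $n$. Working from the leaves to the root, we construct an integral rooted tree $T_v$ with profile $h_{j(v)}$.

The trees already built for the children of $v$, if there are any, have profile $h_{j(v)-1}$. Apply Lemma~\ref{lem:step} to them. Let $T_v$ be the resulting tree, and let $G_v$ consist of its root and its further branches. Then $G_v$ has $n^{O(1)}$ vertices and height at most $33+\log_2(E+1)=O(\log\log n)$. The integral tree built at the root of $H$ is the rooted product of $H$ with the $G_v$.
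\end{proof}

\section{Integral trees of given diameter}\label{sec:diameter}

Applied to a path, Theorem~\ref{thm:main} already gives integral trees of polynomial size and diameter at least $d$. A little more care gives each diameter exactly, and treats the two parities together.

\begin{proof}[Proof of Theorem~\ref{thm:diameter}]
A tree of diameter $d$ has at least $d+1$ distinct eigenvalues, and its spectrum is symmetric about $0$. So at least $d/2$ distinct eigenvalues are positive. The squares of the positive eigenvalues add up to the number of edges. If they are integers, this number is at least $\sum_{i=1}^{\lceil d/2\rceil}i^2\ge d^3/24$.

Integral trees of every diameter $d\ge2$ exist \cite{Csikvari,GMT}, so for the upper bound we may assume that $d$ is large. Use the parameters of Section~\ref{sec:main} with $n=d$. The tree $C_{39}$ has profile $h_{39}$, height $39$ and $n^{O(1)}$ vertices. We first find a tree with the same profile whose height is one less.

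The residues of $h_2=(y-t_1^2)/(y(y-t_2^2))$ lie in $t_2^{-2}\Z$, and $t_2$ divides $L$. By \eqref{eq:fj} and Lemma~\ref{lem:residues}, the residues of $L^2f_3$ are positive integers. So Lemma~\ref{lem:assemble} gives an integral tree $C_3'$ with profile $h_3$ whose branches are all stars, and its height is $2$. Run Csikv\'ari's recursion starting from $C_2$ and $C_3'$. The proof of Lemma~\ref{lem:csikvari} applies unchanged, and yields an integral tree $C'_{39}$ with profile $h_{39}$, height $38$ and $n^{O(1)}$ vertices.

For $j\ge40$, the further branches in Lemma~\ref{lem:step} have height at most $32+\log_2j\le j-2$. Apply that lemma repeatedly with $c=1$, starting from $C_{39}$ and from $C'_{39}$. For each $j$ with $39\le j\le n$, we obtain integral trees $T_j$ and $T_j'$ with profile $h_j$ and $n^{O(1)}$ vertices, of heights $j$ and $j-1$ respectively.

Now let $j=\lceil d/2\rceil$, and apply Lemma~\ref{lem:step} once more, with $c=2$. Two copies of $T_{j-1}$ give an integral tree of diameter $2j$. The trees $T_{j-1}$ and $T'_{j-1}$ give one of diameter $2j-1$.
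\end{proof}

An integral graph is periodic as a quantum walk, since $\exp(2\pi\mathrm{i}A)=I$ for its adjacency matrix $A$. Thus trees support exact revival at vertices of eccentricity $d$ at a cost polynomial in $d$, although no tree on more than three vertices admits perfect state transfer \cite{CJS2}.

A cubic lower bound also holds for any part of an integral graph that is cut off by two vertices. It applies to arbitrary graphs, not only to trees.

\begin{proposition}\label{prop:between}
Let $u$ and $v$ be vertices of an integral graph $G$. If a component of $G\setminus\{u,v\}$ has diameter $d$, then it has at least $\frac{d+1}4\lfloor\frac{d+1}{12}\rfloor^2$ edges.
\end{proposition}
\begin{proof}
By interlacing, $G\setminus\{u,v\}$ has at most two eigenvalues strictly between any two consecutive integers. With $r=\lfloor(d+1)/12\rfloor$, the component therefore has at most $6r\le(d+1)/2$ distinct eigenvalues in $[-r,r)$. It has at least $d+1$ distinct eigenvalues, so at least $(d+1)/2$ of them have absolute value at least $r$. The sum of their squares is at most twice the number of edges.
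\end{proof}

Conversely, apply Theorem~\ref{thm:main} to a path on $d+3$ vertices with ends $u$ and $v$. The component between $u$ and $v$ in the resulting integral tree has diameter at least $d$ and $d^{O(1)}$ vertices.

\section{Counting integral trees}\label{sec:count}

For the last theorem we only need Section~\ref{sec:prelim}, with $L=1$ and $t_j=j$. One exchange of branches near the leaves gives a choice, and the recursion multiplies it.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
There are at most $4^n$ trees on at most $n$ vertices, so we only need the lower bound. The branches of $C_3$ are a single vertex and five copies of $C_2$. We have
\[
 4h_2=\frac{4(y-1)}{y(y-4)}=\frac1y+\frac3{y-4}.
\]
So four of the copies of $C_2$ may be exchanged for a single vertex and three stars with four leaves. By Lemma~\ref{lem:assemble}, the result is a second integral tree with profile $h_3$. It has $25$ vertices instead of $37$. Let $\cF_3$ consist of these two rooted trees.

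For $j\ge4$, let $\cF_j$ consist of the trees obtained from $C_{j-2}$ by adding any multiset of $2j-1$ members of $\cF_{j-1}$ as new branches. By \eqref{eq:csikvari} and Lemma~\ref{lem:assemble}, they are integral with profile $h_j$, and they have at most $c_j=|V(C_j)|$ vertices. Different multisets give non-isomorphic rooted trees. Writing $u_j=|\cF_j|$, we get
\[
 u_j=\binom{u_{j-1}+2j-2}{2j-1}\ge\Big(\frac{u_{j-1}}{2j-1}\Big)^{2j-1}.
\]
In particular $u_4=8$ and $u_5=11440>\mathrm{e}^9$. Let $\pi_j=1\cdot3\cdots(2j-1)$. Taking natural logarithms and dividing by $\pi_j$, we find for $j\ge5$ that
\[
 \frac{\log u_j}{\pi_j}\ge\frac1{\pi_5}\Big(9-\log11-\frac{\log13}{11}-\frac{\log15}{11\cdot13}-\cdots\Big)\ge\frac6{\pi_5}.
\]
On the other hand, $c_j=c_{j-2}+(2j-1)c_{j-1}$. Hence $c_j\le2jc_{j-1}$, and $c_j/\pi_j$ is bounded because $\sum_j1/((2j-1)(2j-3))$ converges. So $\log u_j\ge\varepsilon c_j$ for some fixed $\varepsilon>0$ and all $j\ge5$.

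Given a large $n$, choose $j$ with $2jc_{j-1}\le n<(2j+2)c_j$. Let $m\ge j$ be the largest integer for which $e=m^2-(j-1)^2$ satisfies $(e+1)c_{j-1}\le n$. Then $e\le2j(2j+2)$. By maximality, and since $e\ge2m-1$, we also have $n<(e+2m+2)c_{j-1}\le3ec_{j-1}$.

Add any multiset of $e$ members of $\cF_{j-1}$ to $C_{j-2}$ as new branches. By \eqref{eq:csikvari} with $t_j=m$, the result is an integral tree, and it has at most $n$ vertices. The number of rooted trees obtained is at least
\[
 (u_{j-1}/e)^e\ge\exp(\varepsilon ec_{j-1}/2)\ge\exp(\varepsilon n/6).
\]
Forgetting the root divides this number by at most $n$.
\end{proof}

\section{Future research}\label{sec:problems}

Theorem~\ref{thm:diameter} leaves the exponent undetermined. Is the least order of an integral tree of diameter $d$ equal to $d^{3+o(1)}$, or do the denominators force a larger power? Our method is far from deciding this.

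The decorations in Theorem~\ref{thm:main} have height $O(\log\log n)$, because the recursion in Section~\ref{sec:branches} halves a polylogarithmic quantity. We do not know whether bounded height is possible at polynomial cost. The extreme case, in which a path is decorated by stars, is the question of whether integral caterpillars have bounded diameter.

Finally, our construction decorates every vertex of $H$. If only one or two vertices may be decorated, the obstructions of \cite{CJS,Juliano,BMS} and Proposition~\ref{prop:between} apply, and a characterization of the trees that can be completed in this way remains open.

\end{document}
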